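# A short proof of Ioana's orbit equivalence rigidity theorem for translation actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana proved that the orbit relation of a strongly ergodic translation action $\Gamma\curvearrowright G$ on a simply connected locally compact group determines the inclusion $\Gamma<G$. We give a short direct proof. For an orbit equivalence $\theta$ and small $t$, the increment $\theta(x)^{-1}\theta(xt)$ takes a single value for most $x$. We show that this value is a local homomorphism in $t$, and that a conjugate of it extends to the required isomorphism. No cocycle rigidity theorem is used. The argument also classifies strongly ergodic translation actions on arbitrary locally compact second countable groups up to stable orbit equivalence.

## 1. Introduction

Let $G$ be a locally compact second countable (l.c.s.c.) group. The word *null* refers to Haar measure. Fix a Borel probability measure $\mu$ on $G$ with the same null sets. The left translation action of a countable subgroup $\Gamma<G$ is *strongly ergodic* if, for all Borel sets $S_n\subset G$,
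$$\mu(\gamma S_n\triangle S_n)\to0\ \text{ for every }\gamma\in\Gamma\quad\Longrightarrow\quad \mu(S_n)\bigl(1-\mu(S_n)\bigr)\to0 .$$

Let $\Lambda$ be a countable subgroup of an l.c.s.c. group $H$. A *stable orbit equivalence* between $\Gamma\curvearrowright G$ and $\Lambda\curvearrowright H$ is a nonsingular isomorphism $\theta:A\to B$ between non-null sets $A\subset G$ and $B\subset H$ such that $\theta(\Gamma x\cap A)=\Lambda\theta(x)\cap B$ for almost every $x\in A$. After discarding null sets, $\theta$ is a Borel isomorphism of Borel sets, it preserves null sets in both directions, and
$$xy^{-1}\in\Gamma\iff\theta(x)\theta(y)^{-1}\in\Lambda\qquad\text{for all }x,y\in A.\tag{1}$$

As usual, *simply connected* means path connected with trivial fundamental group.

**Theorem A** (Ioana [11, Theorem A]). *Let $G$ and $H$ be simply connected l.c.s.c. groups. Let $\Gamma<G$ be a countable dense subgroup such that $\Gamma\curvearrowright G$ is strongly ergodic, and let $\Lambda<H$ be any countable subgroup. Then $\Gamma\curvearrowright G$ and $\Lambda\curvearrowright H$ are stably orbit equivalent if and only if there is a topological isomorphism $G\to H$ carrying $\Gamma$ onto $\Lambda$.*

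### Previous work

Ioana first proved analogues for profinite groups and for connected compact groups [10]. In [11] he proved Theorem A and a more precise version for groups with a simply connected cover [11, Theorem 4.1]. Boutonnet, Ioana and Salehi Golsefidy [3] established the strong ergodicity hypothesis for dense subgroups with algebraic entries in connected simple Lie groups. Giritlioglu [7] recently deduced from Theorem A a version for non-unimodular groups with simply connected unimodular part.

The only proof of Theorem A that I know is the original one. It studies the cocycle $w(\gamma,x)=\theta(\gamma x)\theta(x)^{-1}$ in five stages.

1. Strong ergodicity shows that $w$ is close to its small right translates, uniformly over the full group of a finite measure restriction of the orbit relation.
2. A Hilbert space argument [9, Lemma 2.1] makes these translates cohomologous to $w$. The transfer functions are then extended to $G$.
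3. Following Furman [5, Theorem 5.21], the transfer functions are shown to form a local cocycle. This is extended to a global cocycle and trivialized, which untwists $w$ to a homomorphism $\Gamma\to\Lambda$.
4. That homomorphism is extended continuously to $G$.
5. The extension is shown to be an isomorphism.

Stages 2 and 3 make up the cocycle rigidity theorem [11, Theorem 3.1]. The later paper [6] uses it in the same form.

### What is new

The proof below needs none of the full group estimate, the Hilbert space argument, the transfer functions, or the extension from $\Gamma$ to $G$.

We keep Ioana's starting point [10, 11]: for small $t$, the function $x\mapsto\theta(x)^{-1}\theta(xt)$ is constant on a set of measure close to $1$. In [11] this serves only to obtain the estimate of stage 1, and the value of the constant is not used. The new observation is that **this constant is exactly multiplicative in $t$ near the identity**. The verification takes one line, in the spirit of the majority argument of Blum, Luby and Rubinfeld [2]. Fubini's theorem then identifies $\theta$ on a set of positive measure.

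Connectedness enters only in the last step, so the proof gives more. A *local homomorphism* is a continuous map $\delta:U\to H$, defined on an open identity neighbourhood $U\subset G$, such that $\delta(st)=\delta(s)\delta(t)$ whenever $s,t,st\in U$. It is a *local isomorphism of pairs* $(G,\Gamma)\to(H,\Lambda)$ if it is a bijection onto an open set, its inverse is a local homomorphism, and $\delta(\Gamma\cap U)=\Lambda\cap\delta(U)$.

**Theorem 1.** *Let $G$ and $H$ be arbitrary l.c.s.c. groups. Let $\Gamma<G$ be a countable dense subgroup such that $\Gamma\curvearrowright G$ is strongly ergodic, and let $\Lambda<H$ be a countable subgroup. The two translation actions are stably orbit equivalent if and only if there is a local isomorphism of pairs $(G,\Gamma)\to(H,\Lambda)$.*

I have not found Theorem 1 in the literature in this generality.

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 completes Theorem 1 and recovers the more precise statements [11, Corollary 3.3 and Theorem 4.1]. The separate results of [11] on property (T) and on homogeneous spaces are not reproved here.

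### Classical facts used

The proof uses Fubini's theorem and three textbook facts about an l.c.s.c. group $G$.

**(C) Continuity of translation in $L^1$** [8, §20]. If $\nu$ is a finite measure on $G$, absolutely continuous with respect to Haar measure, then $\sup_S|\nu(St^{-1})-\nu(S)|\to0$ as $t\to e$. The supremum is over Borel sets.

**(S) The Steinhaus–Weil theorem** [8, §20]. If $E\subset G$ is Borel and non-null, then $EE^{-1}$ is an identity neighbourhood.

**(M) The monodromy principle** [4, Chapter II, §VII]. If $G$ is simply connected, every local homomorphism from $G$ to a topological group agrees near $e$ with a continuous homomorphism defined on all of $G$.

Fact (M) is usually stated for locally connected groups, and this is automatic here. The paths in $G$ starting at $e$ form a Polish group. The endpoint map is a continuous homomorphism onto $G$, so it is open by the open mapping theorem [1, §1.2]. Hence the path component of $e$ in any open identity neighbourhood is open.

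## 2. The local homomorphism

**Proposition 2.** *Let $\Gamma$ be a countable dense subgroup of an l.c.s.c. group $G$, with $\Gamma\curvearrowright G$ strongly ergodic. Let $\Lambda$ be a countable subgroup of a Polish group $H$. Let $A\subset G$ be a non-null Borel set and $\theta:A\to H$ a Borel map such that $\theta(x)\theta(y)^{-1}\in\Lambda$ whenever $x,y\in A$ and $xy^{-1}\in\Gamma$.*

*Then there are a local homomorphism $\delta:U\to H$ and a non-null Borel set $E\subset A$, with $EE^{-1}\subset U$, such that*
$$\theta(x)\theta(y)^{-1}=\delta(xy^{-1})\qquad\text{for all }x,y\in E.\tag{2}$$

*Proof.* Enumerate $\Gamma$, starting with $e$. For $x\in\Gamma A$ put $\theta(x)=\theta(\gamma x)$, where $\gamma$ is the first element with $\gamma x\in A$. Put $\theta=e$ outside $\Gamma A$. This extends $\theta$ to a Borel map on $G$ with $\theta(\gamma x)\in\Lambda\theta(x)$ for all $\gamma\in\Gamma$ and $x\in G$.

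Say that a statement about $x$ and $t$ holds *for most $x$* if the $\mu$-measure of the set of $x$ satisfying it tends to $1$ as $t\to e$. We use the same phrase with two parameters $(s,t)\to(e,e)$. Finitely many statements that hold for most $x$ hold simultaneously for most $x$. Fact (C) has two consequences.

* **(a)** If $f$ is a Borel map from $G$ to a countable set, then $f(xt)=f(x)$ for most $x$. Indeed, for each fibre $S$ of $f$, (C) with $\nu=\mu|_S$ gives $\mu(S\cap St^{-1})\to\mu(S)$. Sum over the fibres by dominated convergence.
* **(b)** If $P(x,t)$ holds for most $x$, then so does $P(xs,t)$. This is (C) with $\nu=\mu$.

**Step 1. There is a function $\sigma:G\to H$ such that**
$$\theta(xt)=\theta(x)\sigma(t)\qquad\text{for most }x.\tag{3}$$

Put $D_t(x)=\theta(x)^{-1}\theta(xt)$. For fixed $\gamma\in\Gamma$, the map $f(x)=\theta(\gamma x)\theta(x)^{-1}$ takes values in the countable set $\Lambda$. By (a),
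$$D_t(\gamma x)=\theta(x)^{-1}f(x)^{-1}f(xt)\,\theta(xt)=D_t(x)\qquad\text{for most }x.$$

Fix a Borel injection $j:H\to\mathbb R$, and let $m_t$ be a median of $j\circ D_t$ with respect to $\mu$. The sets
$$\{x: j(D_t(x))<m_t\}\qquad\text{and}\qquad\{x: j(D_t(x))>m_t\}$$
have measure at most $1/2$. By the preceding identity, they are asymptotically $\Gamma$-invariant along every sequence $t_n\to e$. Strong ergodicity forces their measures to tend to $0$. Thus $j(D_t(x))=m_t$ for most $x$. Put $\sigma(t)=j^{-1}(m_t)$ if $m_t\in j(H)$, and $\sigma(t)=e$ otherwise. Then (3) holds.

**Step 2. Near $e$, the function $\sigma$ is a local homomorphism.**

By (3) and (b), as $(s,t)\to(e,e)$,
$$\theta(x)\sigma(st)=\theta(xst)=\theta(xs)\sigma(t)=\theta(x)\sigma(s)\sigma(t)\qquad\text{for most }x.$$
So there is an open identity neighbourhood $V$ such that, for each pair $s,t\in V$, at least one $x$ satisfies these equalities. Cancelling $\theta(x)$ gives
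$$\sigma(st)=\sigma(s)\sigma(t)\qquad\text{for all }s,t\in V.\tag{4}$$

For continuity, let $O$ be an identity neighbourhood in $H$. By separability, $H$ has a countable Borel partition into sets $Q$ with $Q^{-1}Q\subset O$. By (a), $\theta(x)$ and $\theta(xt)$ lie in the same piece for most $x$. Together with (3), this gives $\sigma(t)\in O$ for all $t$ near $e$. Thus $\sigma(t)\to e$ as $t\to e$, and (4) shows that $\sigma$ is continuous on $V$.

**Step 3. Fubini.**

Choose a symmetric open identity neighbourhood $W$ with $W^2\subset V$, and consider the Borel set
$$Z=\{(x,t)\in G\times W:\ xt\in A\ \text{ and }\ \theta(xt)=\theta(x)\sigma(t)\}.$$
By (3) and (C), $\mu\{x:(x,t)\in Z\}\to\mu(A)>0$ as $t\to e$. So $Z$ is non-null. By Fubini's theorem there is $a\in G$ for which $T=\{t:(a,t)\in Z\}$ is non-null.

For $s,t\in T$, equation (4) gives $\sigma(s)=\sigma(st^{-1})\sigma(t)$, and therefore
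$$\theta(as)\theta(at)^{-1}=\theta(a)\,\sigma(st^{-1})\,\theta(a)^{-1}.$$
This is (2), with $E=aT$, $U=aVa^{-1}$ and $\delta(g)=\theta(a)\,\sigma(a^{-1}ga)\,\theta(a)^{-1}$. ∎

## 3. Proof of Theorem A

**Lemma 3.** *If $H$ is l.c.s.c. and $\theta$ is a stable orbit equivalence, then the map $\delta$ of Proposition 2 restricts to a local isomorphism of pairs $(G,\Gamma)\to(H,\Lambda)$.*

*Proof.* By (S), $EE^{-1}$ is an identity neighbourhood. For $g\in EE^{-1}$, equations (1) and (2) and the injectivity of $\theta$ give
$$\delta(g)\in\Lambda\iff g\in\Gamma,\qquad\qquad \delta(g)=e\iff g=e.\tag{5}$$

Let $W\subset U$ be an identity neighbourhood. Intersecting $E$ with a suitable right translate of a small open set gives a non-null Borel set $F\subset E$ with $FF^{-1}\subset W$. The set $\theta(F)$ is non-null, and $\delta(W)\supset\theta(F)\theta(F)^{-1}$ by (2). So $\delta(W)$ is an identity neighbourhood in $H$, by (S). Since $\delta$ is a local homomorphism, it is therefore an open map.

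Take a symmetric open identity neighbourhood $U_1$ with $U_1^3\subset EE^{-1}$. If $r,s,t\in U_1$ and $\delta(s)\delta(t)=\delta(r)$, then $\delta(str^{-1})=e$, so $st=r$ by (5). Thus $\delta|_{U_1}$ is injective (take $t=e$) and its inverse is a local homomorphism. Finally, $\delta(\Gamma\cap U_1)=\Lambda\cap\delta(U_1)$ by (5). ∎

We need one elementary observation.

**(D)** *A dense subgroup $\Gamma$ of a connected group $G$ is generated by $\Gamma\cap W$, for every open identity neighbourhood $W$.*

Indeed, the closure of $\Gamma_0=\langle\Gamma\cap W\rangle$ is a subgroup containing $W$, so it equals $G$. Given $\gamma\in\Gamma$, choose $\gamma_0\in\Gamma_0$ with $\gamma_0^{-1}\gamma\in W$. Then $\gamma_0^{-1}\gamma\in\Gamma_0$, so $\gamma\in\Gamma_0$.

**Lemma 4.** *Let $G,H$ be simply connected l.c.s.c. groups and let $\Gamma<G$ be dense. Every local isomorphism of pairs $(G,\Gamma)\to(H,\Lambda)$ agrees near $e$ with a topological isomorphism $\alpha:G\to H$ satisfying $\alpha(\Gamma)=\Lambda$.*

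*Proof.* Apply (M) to the local isomorphism and to its inverse. This gives continuous homomorphisms $\alpha:G\to H$ and $\beta:H\to G$. Both composites are the identity near $e$, hence everywhere by connectedness.

The subgroups $\alpha(\Gamma)$ and $\Lambda$ coincide near $e$. The first is dense, so (D) gives $\alpha(\Gamma)\subset\Lambda$. Then $\Lambda$ is dense too, and (D) gives the reverse inclusion. ∎

*Proof of Theorem A.* Given a stable orbit equivalence, apply Proposition 2, Lemma 3 and Lemma 4 in turn. Conversely, a topological isomorphism carrying $\Gamma$ onto $\Lambda$ sends Haar measure to Haar measure and orbits to orbits. ∎

## 4. Stronger forms

Nothing in this section is needed for Theorem A.

### Arbitrary locally compact groups

*Proof of Theorem 1.* Proposition 2 and Lemma 3 give the forward implication.

Conversely, let $\delta:U\to H$ be a local isomorphism of pairs, and let $W$ be a symmetric open identity neighbourhood with $W^2\subset U$. For $x,y\in W$ we have $\delta(x)\delta(y)^{-1}=\delta(xy^{-1})$, so $\delta|_W$ satisfies (1). It remains to check null sets.

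Let $m_G,m_H$ be left Haar measures, and put $\nu(S)=m_H(\delta(S))$ for Borel $S\subset U$. Given a null Borel set $N\subset W$, consider
$$\{(s,t)\in W\times U: st\in N\}.$$
Its section at each fixed $t$ is $m_G$-null. Its section at each fixed $s$ is $s^{-1}N$, which has $\nu$-measure $m_H(\delta(s)^{-1}\delta(N))=\nu(N)$. Fubini's theorem gives $\nu(N)=0$, that is, $\delta(N)$ is null.

The same argument applies to $\delta^{-1}$. So, after shrinking $W$, the map $\delta|_W$ is a stable orbit equivalence. ∎

If $G$ is profinite, the domain of $\delta$ contains an open subgroup $G_0$, and $\delta$ maps $G_0$ isomorphically onto an open subgroup of $H$. Theorem 1 thus also contains the stable orbit equivalence classification in [10, Theorem A].

### The form of the orbit equivalence

By a *simply connected cover* of $G$ we mean a continuous surjective homomorphism $p:\widetilde G\to G$ with discrete kernel, where $\widetilde G$ is a simply connected l.c.s.c. group. Such a map is open, by the open mapping theorem, and so is a local isomorphism near $e$. In particular, images and preimages of null sets under $p$ are null.

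**Corollary 5.** *In the setting of Proposition 2, let $p:\widetilde G\to G$ be a simply connected cover, and put $\widetilde\Gamma=p^{-1}(\Gamma)$.*

1. *There are a continuous homomorphism $\rho:\widetilde G\to H$ with $\rho(\widetilde\Gamma)\subset\Lambda$, an element $h\in H$, and a Borel map $\phi:\widetilde G\to\Lambda$ such that*
$$\theta(p(x))=\phi(x)\rho(x)h\qquad\text{for almost every }x\in p^{-1}(A).$$
2. *Suppose also that $H$ is l.c.s.c. with a simply connected cover $q:\widetilde H\to H$, and that $\theta$ is a stable orbit equivalence. Then $\rho=q\circ\alpha$ for a topological isomorphism $\alpha:\widetilde G\to\widetilde H$ with $\alpha(\widetilde\Gamma)=q^{-1}(\Lambda)$.*
3. *If, in addition, $G$ and $H$ have trivial centres, there is a topological isomorphism $\bar\alpha:G\to H$ with $\bar\alpha(\Gamma)=\Lambda$ and $\theta(x)\in\Lambda\bar\alpha(x)h$ for almost every $x\in A$.*

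*Proof.* (1) Take $\delta$ and $E$ from Proposition 2. By (M), some continuous homomorphism $\rho:\widetilde G\to H$ equals $\delta\circ p$ on an open identity neighbourhood $W$. By (S), we may assume that $p(W)\subset EE^{-1}$. Equation (2) then gives $\rho(\widetilde\Gamma\cap W)\subset\Lambda$. Since $p$ is open, $\widetilde\Gamma$ is dense, so (D) gives $\rho(\widetilde\Gamma)\subset\Lambda$.

Choose a non-null Borel set $F\subset p^{-1}(E)$ with $FF^{-1}\subset W$. For $x,y\in F$, equation (2) reads
$$\theta(p(x))\theta(p(y))^{-1}=\rho(x)\rho(y)^{-1}.$$
So $\rho(x)^{-1}\theta(p(x))$ equals a constant $h$ on $F$. If $z=\gamma x$ with $\gamma\in\widetilde\Gamma$, $x\in F$ and $p(z)\in A$, then
$$\theta(p(z))\in\Lambda\theta(p(x))=\Lambda\rho(x)h=\Lambda\rho(z)h.$$
The set $\widetilde\Gamma F=p^{-1}(\Gamma p(F))$ is conull by ergodicity. Put $\phi(z)=\theta(p(z))h^{-1}\rho(z)^{-1}$ on $\widetilde\Gamma F\cap p^{-1}(A)$, and $\phi=e$ elsewhere.

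(2) Compose $\delta\circ p$ with the local inverse of $q$ at $e$. By Lemma 3, this restricts to a local isomorphism of pairs $(\widetilde G,\widetilde\Gamma)\to(\widetilde H,q^{-1}(\Lambda))$. Lemma 4 gives $\alpha$. The homomorphisms $q\circ\alpha$ and $\rho$ agree near $e$, hence everywhere.

(3) A discrete normal subgroup of a connected group is central. Since $G$ and $H$ have trivial centres, $\ker p$ and $\ker q$ are exactly the centres of $\widetilde G$ and $\widetilde H$. So $\alpha$ descends to a topological isomorphism $\bar\alpha:G\to H$, and parts 1 and 2 give the stated properties. ∎

Together, these statements give [11, Theorem 4.1] in full. When $G$ is simply connected and $A$ is conull, part 1 with $p=\mathrm{id}$ gives
$$\theta(\gamma x)\theta(x)^{-1}=\phi(\gamma x)\,\rho(\gamma)\,\phi(x)^{-1}$$
for every $\gamma\in\Gamma$ and almost every $x$. This is [11, Corollary 3.3], the untwisting statement on which the original proof of Theorem A rests.
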